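\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thh}{Theorem}[section]
\newtheorem{df}[thh]{Definition}
\newtheorem{lem}[thh]{Lemma}
\newtheorem{cor}[thh]{Corollary}
\newtheorem{prop}[thh]{Proposition}
\newtheorem{pb}[thh]{Problem}

\newcommand{\dem}{\noindent{\em Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\der}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ord}{\operatorname{ord}}

\title{Zariski dense trajectories through algebraic points \\ for vector fields on affine threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an affine threefold over $\overline{\QQ}$, and $\der$ a vector field on $X$ without rational first integral. The differential form of the Zariski dense orbit conjecture predicts that some algebraic point has a Zariski dense trajectory. We prove this when $\der$ is complete, and when $\der$ has no principal balance, that is, when it fails the weak Painlev\'e test. First we show by a $p$-adic argument that a curve of zeros along which the ratio of the eigenvalues varies gives the required point. Second, when there is no such curve on a resolution of $\der$, we bound the degree of the invariant curves outside a surface. Two examples close the paper.
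\end{abstract}

\section{Introduction}

Let $k$ be a countable algebraically closed subfield of $\CC$, for instance $\overline{\QQ}$. Let $X$ be an irreducible affine variety over $k$, with coordinate ring $A$ and function field $K$. Let $\der$ be a vector field on $X$, that is, a $k$-derivation of $A$. We write $K^{\der}$ for its field of constants in $K$. The elements of $K^{\der}\setminus k$ are the rational first integrals. For $x\in X(k)$, set
$$
I(\der,x)=\{a\in A,\ (\der^n a)(x)=0 \text{ for all } n\geq 0\}.
$$
This is the kernel of the homomorphism $a\mapsto\sum_n(\der^na)(x)\,t^n/n!$, so it is a prime ideal. Its zero set $V(\der,x)$ is the Zariski closure of the trajectory of $x$, or the minimal invariant variety of $x$ in the language of \cite{Bo}. The same definitions apply to complex points, for which Bonnet proved the following.

\begin{thh}[\cite{Bo}]\label{complex}
For every $x\in X(\CC)$ outside a countable union of proper subvarieties, $V(\der,x)$ has dimension $\dim X-\operatorname{trdeg}_kK^{\der}$.
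\end{thh}

Such a union may contain all of $X(k)$, so this theorem says nothing about the following question.

\begin{pb}\label{problem}
Assume that $K^{\der}=k$. Is there a point $x\in X(k)$ with $V(\der,x)=X$?
\end{pb}

In algebraic terms, one asks whether a $\der$-rational ideal is $\der$-primitive when the base field is countable (see \cite{BLLM} for these notions). For rational maps instead of vector fields, this is the Zariski dense orbit conjecture of \cite{MS} and \cite{ABR}. It has been proved for endomorphisms of smooth projective surfaces \cite{Xi}, and for birational maps of threefolds over $\overline{\QQ}$ whose first dynamical degree exceeds $1$ \cite{MX}.

For vector fields, the answer is positive on surfaces, because of the theorem of Darboux and Jouanolou \cite{Jou}. We will use the version due to Hrushovski.

\begin{thh}[see {\cite[Corollary 1.2]{BMT}}]\label{darboux}
If $K^{\der}=k$, then $\der$ has only finitely many irreducible invariant hypersurfaces.
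\end{thh}

On a threefold, one must also rule out that the algebraic points all lie on invariant curves. There is no finiteness theorem for these: they can be Zariski dense although $K^{\der}=k$ (see \cite{BLLM}). Linear systems can be handled by the specialization of differential Galois groups \cite{Hr}, but we know of no general result for nonlinear ones. In this paper we solve problem \ref{problem} for two classes of vector fields on threefolds. The first consists of the {\em complete} ones, whose complex trajectories are all entire functions of the time. The second is defined by the Painlev\'e test (see \cite{Go}).

\begin{df}
A balance of $\der$ is a $k$-algebra homomorphism $\beta:A\to F((t^{1/r}))$, where $F$ is an extension of $k$ and $r\geq1$, such that $\beta\circ\der=\frac{d}{dt}\circ\beta$ and $\beta(A)\not\subset F[[t^{1/r}]]$. For $\dim X=3$, it is principal if the coefficients of the series $\beta(a)$ generate a field of transcendence degree at least $2$ over $k$.
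\end{df}

So a principal balance is a Puiseux series solution that blows up and contains two free constants, in addition to the time of the blow-up. Our main result is:

\begin{thh}\label{main}
Let $X$ be an irreducible affine threefold over $k$, and $\der$ a vector field on $X$ with $K^{\der}=k$. Assume that $\der$ is complete, or that it has no principal balance. Then the points $x\in X(k)$ such that $V(\der,x)=X$ are Zariski dense in $X$.
\end{thh}

No assumption is made on the singularities of $X$ or $\der$, or on the genus of the invariant curves. The theorem is deduced from the next one, which allows one first integral.

\begin{thh}\label{two}
Let $X$ be an irreducible affine threefold over $k$, and $\der$ a vector field on $X$ with $\operatorname{trdeg}_kK^{\der}\leq1$. Assume that $\der$ is complete, or that it has no principal balance. Then the points $x\in X(k)$ such that $\dim V(\der,x)\geq2$ are Zariski dense in $X$.
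\end{thh}

Here is the outline of the proof. If the conclusion fails, we get a Zariski dense sequence of invariant curves whose degrees tend to infinity. We study their branches at infinity on a resolution of $\der$, as given by McQuillan and Panazzolo \cite{MP}. Two cases may occur.
\begin{itemize}
\item The resolution has a curve of zeros along which the ratio of the eigenvalues varies. At a $p$-adic point where this ratio is not in $\QQ_p$, the vector field is analytically linearizable. The nearby algebraic points then have transcendental trajectories.
\item There is no such curve. Then all the branches belong to finitely many algebraic families of Laurent series. An auxiliary polynomial shows that few of them are reached in finite time, and this bounds the degrees.
\end{itemize}
The first case is modelled on the $p$-adic linearization of maps at a fixed point by Amerik, Bogomolov and Rovinsky \cite{ABR}. The idea of choosing a point outside a given local field appears in \cite{Xi}. The second case is close in spirit to the refined tautological inequality of McQuillan \cite{Mc}.

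We do not solve problem \ref{problem} in full, even in dimension three. The case left open is that of a non-complete vector field having a principal balance, when its resolution falls under the second case above.

\section{The degree of an invariant curve}

From now on $X$ has dimension $3$. Fix generators $u_1,\dots,u_N$ of $A$, and let $A_D$ be the span of the monomials of degree at most $D$ in the $u_j$. Choose $\delta\geq1$ such that every $\der u_j$ lies in $A_\delta$.

By an {\em invariant curve} we mean an irreducible curve $C\subset X$ whose ideal is stable under $\der$, and on which $\der$ does not vanish identically. For a place $P$ of $k(C)$, set
$$
e_P=\max\{0,-\ord_Pu_1,\dots,-\ord_Pu_N\},\qquad \deg C=\sum_Pe_P .
$$
We say that $P$ is {\em at infinity} if $e_P>0$. An element of $A_D$ that is nonzero on $C$ has at most $D\deg C$ poles, counted with multiplicity, and hence at most $D\deg C$ zeros. In a local parameter $\zeta$ at $P$, the restriction of $\der$ reads $\eta(\zeta)\,d/d\zeta$. We set $n_P=\ord\eta$.

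\begin{df}
A movable pole of $C$ is a place $P$ at infinity with $n_P\leq0$. Their number is denoted by $m(C)$.
\end{df}

These are the places at infinity where the time form $d\zeta/\eta$ is regular. A sequence of points is {\em generic} if every proper closed subset of $X$ contains only finitely many of its terms. The first lemma uses Wronskians as in \cite{Pe}.

\begin{lem}\label{unbounded}
Assume that $\operatorname{trdeg}_kK^{\der}\leq1$. Let $(x_i)$ be a generic sequence in $X(k)$ such that every $C_i=V(\der,x_i)$ is a curve. Then $\deg C_i$ tends to infinity.
\end{lem}
\dem Two of the generators, say $u_1,u_2$, are algebraically independent over $K^{\der}$. Fix $D\geq1$. The $\binom{D+2}{2}$ monomials of degree at most $D$ in $u_1,u_2$ are linearly independent over $K^{\der}$, so their Wronskian with respect to $\der$ is a nonzero element of $A$. For large $i$ it does not vanish at $x_i$. Then no nontrivial $k$-linear combination of these monomials lies in $I(\der,x_i)$, and their restrictions to $C_i$ are independent. These restrictions have poles bounded by a divisor of degree $D\deg C_i$, so
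$$
\binom{D+2}{2}\leq D\deg C_i+1 .
$$
As $D$ is arbitrary, the result follows.
\qed

\begin{lem}\label{degree}
Let $C$ be an invariant curve with $e_P\leq E$ for all $P$. Then
$$
\deg C\leq 2E+E(1+\delta E)\,m(C).
$$
\end{lem}
\dem The sum of all the $n_P$ is $2-2g\leq2$, where $g$ is the genus of $k(C)$. A derivation of $k[C]$ preserves its integral closure \cite{Se1}, so $n_P\geq0$ when $P$ is not at infinity. If $P$ is at infinity, choose $j$ with $\ord_Pu_j=-e_P$. Then
$$
-e_P-1+n_P=\ord_P(\der u_j)\geq-\delta e_P ,
$$
so that $-n_P\leq\delta E$. Therefore at most $2+\delta E\,m(C)$ places satisfy $n_P\geq1$. So there are at most $2+(1+\delta E)m(C)$ places at infinity, and each contributes at most $E$ to the degree.
\qed

\begin{lem}\label{complete}
If $\der$ is complete, then $m(C)=0$ for every invariant curve $C$.
\end{lem}
\dem Let $P$ be a movable pole, and $\gamma(\zeta)$ the parametrization of $C(\CC)$ on a small punctured disc around $P$. The function $t(\zeta)=\int_0^\zeta d\zeta/\eta$ is holomorphic on the full disc. Choose $\zeta_0\neq0$, and let $\varphi$ be the entire trajectory with $\varphi(t(\zeta_0))=\gamma(\zeta_0)$. We have $\varphi(t(\zeta))=\gamma(\zeta)$ near $\zeta_0$, hence on the punctured disc. So $\gamma$ is bounded near $0$, which is impossible since $P$ is at infinity.
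\qed

\section{Curves of zeros of variable type}

In this section, $\xi$ is a vector field on a smooth irreducible affine threefold $Y$ over $k$. Let $Z$ be an irreducible curve on which $\xi$ vanishes. At a smooth point of $Z$, the linear part of $\xi$ kills the tangent line to $Z$. Its two other eigenvalues $\mu_1,\mu_2$ are algebraic functions on $Z$.

\begin{df}
The curve $Z$ is of variable type if $\mu_1,\mu_2$ are not identically zero and $\mu_2/\mu_1$ is not constant.
\end{df}

\begin{prop}\label{variable}
If $\xi$ has a curve of zeros of variable type, then the points $x\in Y(k)$ such that $\dim V(\xi,x)\geq2$ are Zariski dense in $Y$.
\end{prop}

Fix a prime $p$ and an embedding of $k$ in $\CC_p$. We need two lemmas. For $m\in\ZZ^2$ we write $m\cdot\ell=m_1\ell_1+m_2\ell_2$.

\begin{lem}\label{linear}
Let $\xi$ be a germ of analytic vector field at the origin of $\CC_p^3$, with coordinates $(y_1,y_2,w)$, and set $\nn=(y_1,y_2)$. Assume that
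$$
\xi w\in\nn,\qquad \xi y_j\equiv\ell_j(w)\,y_j \pmod{\nn^2},
$$
where $\ell_1(0),\ell_2(0)$ are linearly independent over $\QQ_p$. Then, after an analytic change of coordinates, $\xi$ is equal to
$$
S=\ell_1(w)\,y_1\frac{\der}{\der y_1}+\ell_2(w)\,y_2\frac{\der}{\der y_2}.
$$
\end{lem}
\dem All norms on $\QQ_p^2$ are equivalent, so there is $c>0$ with $|m\cdot\ell(0)|\geq c\max(|m_1|,|m_2|)$ for all $m\in\ZZ^2$. Rescale the coordinates so that the coefficients of $\xi$ lie in the Tate algebra $B=R\langle y_1,y_2\rangle$, where $R=\CC_p\langle w\rangle$, and so that $\|\ell_j-\ell_j(0)\|<c$. Then $m\cdot\ell$ is a unit of $R$ for $m\neq0$, and
\begin{equation}\label{divisors}
\|(m\cdot\ell)^{-1}\|\leq\frac{1}{c\,|m_1+m_2|}\qquad\text{if } m_1+m_2\neq0 .
\end{equation}
The derivation $\xi_1=\xi-S$ maps $\nn^n$ into $\nn^{n+1}$ for all $n\geq0$. After rescaling $y_1,y_2$ once more, its operator norm on $B$ is at most $c$.

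Set $\psi=\xi w$. We solve $\xi\phi=\psi$ with $\phi=\sum_{n\geq1}\phi_n$, where the index $n$ denotes the homogeneous part of degree $n$ in $y$. The equation reads
$$
S\phi_n=\psi_n-\big(\xi_1(\phi_1+\dots+\phi_{n-1})\big)_n .
$$
The operator $S$ is $R$-linear and multiplies $y^m$ by $m\cdot\ell$. By (\ref{divisors}) and induction, there is a unique solution, and $\|\phi_n\|\leq\|\psi\|/(c\,|n!|)$. Since $|n!|\geq p^{-n}$, the series $\phi$ converges near the origin. We take $w-\phi$ as a new coordinate in place of $w$. The hypotheses still hold, with the same $\ell_j$, and now $\xi w=0$.

Rescale again as above, and set $\psi=\xi y_j-\ell_jy_j\in\nn^2$. We solve $(\xi-\ell_j)\phi=\psi$ with $\phi\in\nn^2$ in the same way. The operator $S-\ell_j$ multiplies a monomial $y^m$ of degree $n\geq2$ by $m'\cdot\ell$, where $m'_1+m'_2=n-1$. So $\|\phi_n\|\leq\|\psi\|/(c\,|(n-1)!|)$, and $\phi$ converges near the origin. The function $\tilde y_j=y_j-\phi$ satisfies $\xi\tilde y_j=\ell_j(w)\tilde y_j$, and $(\tilde y_1,\tilde y_2,w)$ are the required coordinates.
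\qed

\begin{lem}\label{moments}
Let $(\lambda_m)$ be a countable family of distinct points in a compact subset $\Lambda$ of $\CC_p$, and let $c_m\in\CC_p$ tend to zero. If $\sum_mc_m\lambda_m^n=0$ for all $n\geq0$, then every $c_m$ is zero.
\end{lem}
\dem The linear form $h\mapsto\sum c_mh(\lambda_m)$ is bounded on the continuous functions $h:\Lambda\to\CC_p$. It vanishes on polynomials, which are dense by Kaplansky's theorem \cite{Ka}. So it is zero. If $c_{m_0}\neq0$, only finitely many indices $m\neq m_0$ satisfy $|c_m|\geq|c_{m_0}|$. Choose a ball that contains $\lambda_{m_0}$ and none of the corresponding $\lambda_m$. The form takes a nonzero value on its characteristic function, a contradiction.
\qed

\noindent{\em Proof of proposition \ref{variable}}: Let $Z$ be of variable type. On any dense open subset of $Z(\CC_p)$, the function $\mu_2/\mu_1$ omits only finitely many values. So there is a smooth point $z\in Z(\CC_p)$ where $\mu_1\neq0$ and $\mu_2/\mu_1\notin\QQ_p$. The two eigenvalues are distinct at $z$, so the linear part of $\xi$ normal to $Z$ can be diagonalized analytically near $z$. Lemma \ref{linear} then gives coordinates centred at $z$ in which $\xi=S$.

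Let $U$ be a closed polydisc in these coordinates, so small that the elements of $k[Y]$ are given by convergent series on $U$, and that $\ell_1(w),\ell_2(w)$ remain independent over $\QQ$ on $U$. Let $x=(a_1,a_2,b)$ be a point of $Y(k)\cap U$ with $a_1a_2\neq0$. If $G=\sum G_m(w)y^m$ belongs to $I(\xi,x)$, then for all $n\geq0$:
$$
0=(\xi^nG)(x)=\sum_mG_m(b)\,a^m\,\big(m\cdot\ell(b)\big)^n .
$$
The numbers $m\cdot\ell(b)$ are distinct, and lie in the compact set $\ZZ_p\ell_1(b)+\ZZ_p\ell_2(b)$. By lemma \ref{moments}, $G_m(b)=0$ for all $m$. So $V(\xi,x)$ contains the analytic surface $U\cap\{w=b\}$, and has dimension at least $2$.

Finally $k$ is dense in $\CC_p$. Using \'etale coordinates defined over $k$, we see that $Y(k)$ is dense in $Y(\CC_p)$. So the points $x$ considered above are Zariski dense.
\qed

\section{The families of separatrices}

We keep the notation $Y,\xi$. A {\em separatrix} is an irreducible formal curve at a point of $Y(k)$, whose ideal is stable under $\xi$, and on which $\xi$ does not vanish identically. A {\em family of arcs} is a $k$-algebra homomorphism $\Psi:k[Y]\to k[T][[s]]$, where $T$ is an irreducible affine variety. It {\em covers} a separatrix if, for some $\tau\in T(k)$, the specialization $\Psi_\tau$ is a nonconstant parametrization of it. We do not require the other specializations to be separatrices.

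\begin{prop}\label{arcs}
Assume that the zero set of $\xi$ has dimension at most $1$, that the linear part of $\xi$ is not nilpotent at any zero, and that no curve of zeros is of variable type. Then finitely many families of arcs cover all the separatrices.
\end{prop}
\dem At a point where $\xi\neq0$, the only separatrix is the formal trajectory. These are covered by the family $\exp(s\xi)$, with $T=Y$. It remains to treat the separatrices centred on $Z$, where $Z$ is either one zero of $\xi$, or a sufficiently small dense open subset of a curve of zeros.

In the second case, we may replace $Y$ by an \'etale neighbourhood of the generic point of $Z$, and assume that $\mu_1$ is the restriction of a unit on $Y$. After dividing $\xi$ by this unit, $\mu_1$ and $\mu_2$ are constant.

In both cases, let $\widehat R$ be the completion of $k[Y]$ along the ideal $\nn$ of $Z$. The field $\xi$ acts $k[Z]$-linearly on each $\nn^j/\nn^{j+1}$, with constant eigenvalues. So its action on $\widehat R/\nn^j$ is killed by a nonzero polynomial with coefficients in $k$. The generalized eigenspaces form a grading of this ring. Hence the semisimple parts of these actions define a derivation $\xi_0$ of $\widehat R$ commuting with $\xi$. Modulo each $\nn^j$ it is a polynomial in $\xi$, so it preserves the ideal of every separatrix centred on $Z$.

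Shrinking $Z$, we lift a basis of $\nn/\nn^2$ to eigenvectors $y_j$ of $\xi_0$. If $Z$ is a curve, we also lift an \'etale coordinate on $Z$ to an element $w$ with $\xi_0w=0$. This gives
$$
\widehat R=k[Z][[y]],\qquad \xi_0=\sum_j\ell_jy_j\frac{\der}{\der y_j},
$$
with constants $\ell_j$ that are not all zero. Let $\gamma$ be a separatrix centred on $Z$.

{\em First case: $\xi_0$ does not vanish on $\gamma$.} Then some $y_j$ with $\ell_j\neq0$ is nonzero on $\gamma$. Choose a primitive parameter $\zeta$ of $\gamma$ such that $y_j=\zeta^b$. The derivation induced by $\xi_0$ is $(\ell_j/b)\,\zeta\,d/d\zeta$. So $w$ is constant on $\gamma$, and every nonzero coordinate $y_l$ is a monomial $c_l\zeta^{b_l}$ with $b_l\ell_j=b\,\ell_l$. Let $J$ be the set of these indices $l$. The exponents $b_l$ are positive and coprime, so they are determined by $J$. Thus $\gamma$ is covered by one of finitely many families, with $T=Z\times\mathbb A^J$.

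{\em Second case: $\xi_0$ vanishes on $\gamma$.} Then $\gamma$ lies in the smooth formal subscheme $\Sigma$ defined by the $y_j$ with $\ell_j\neq0$. It has dimension at most $2$, and it is invariant under $\xi$ because $\xi$ commutes with $\xi_0$. The restriction $\xi|_\Sigma$ is nonzero, since $\gamma$ is a separatrix.

If $Z$ is a curve, it follows that $\Sigma\neq Z$, so that the ring of $\Sigma$ is $k[Z][[y_2]]$, up to numbering. Write $\xi|_\Sigma=y_2^a\,\eta$ with $\eta$ not divisible by $y_2$, and shrink $Z$ so that $\eta$ has no zero on $Z$. Then $\gamma$ is a trajectory of $\eta$, and it is covered by the family $\exp(s\eta)$ with $T=Z$.

If $Z$ is a point and $\Sigma$ is a curve, then $\gamma=\Sigma$. If $Z$ is a point and $\Sigma$ is a surface, we apply Seidenberg's theorem \cite{Se2} to the formal foliation defined by $\xi|_\Sigma$. After finitely many point blow-ups, it has finitely many singular points, each with at most two invariant formal branches. These account for finitely many $\gamma$. Any other $\gamma$ lifts to the leaf through a regular point of the foliation on the exceptional divisor. Cover the components of this divisor by finitely many affine curves $T$ along which the foliation has a generator $\eta$. The families $\exp(s\eta)$ over these curves cover the remaining separatrices.
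\qed

To apply this to $\der$, we use the resolution theorem of McQuillan and Panazzolo.

\begin{thh}[\cite{MP}]\label{resolution}
Consider a foliation by curves on a smooth complex projective threefold. A finite sequence of weighted blow-ups produces a smooth proper Deligne--Mumford stack, isomorphic to the threefold over a dense open set, with the following property. Locally for the \'etale topology, the foliation is generated by a vector field whose zero set has codimension at least $2$, and whose linear part is not nilpotent at any zero.
\end{thh}

If the foliation is defined over $k$, such a resolution is defined over a finitely generated $k$-algebra. Specializing at a general $k$-point gives one over $k$.

\begin{df}
A Laurent family is a $k$-algebra homomorphism $\Phi:A\to k[T]((s))$, where $T$ is an irreducible affine variety. It carries a place $P$ of an invariant curve $C$ if some specialization $\Phi_\tau$ is the expansion $A\to k((\zeta))$ at $P$, followed by a substitution $\zeta=\zeta(s)$ with $0\neq\zeta(s)\in s\,k[[s]]$. It is bounded by $E$ if $\ord\Phi(u_j)\geq-E$ for all $j$.
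\end{df}

If a family bounded by $E$ carries a place $P$ at infinity, then $e_P\cdot\ord\zeta(s)\leq E$. In particular:
\begin{equation}\label{bounds}
e_P\leq E,\qquad \ord\zeta(s)\leq E .
\end{equation}

\begin{cor}\label{dichotomy}
For any nonzero vector field $\der$ on $X$, one of the following holds.
\begin{itemize}
\item[(a)] The points $x\in X(k)$ with $\dim V(\der,x)\geq2$ are Zariski dense.
\item[(b)] There are a dense open set $X'\subset X$ and finitely many Laurent families that carry all the places of all the invariant curves meeting $X'$.
\end{itemize}
\end{cor}
\dem Apply theorem \ref{resolution} to the foliation defined by $\der$ on a smooth projective model of $X$. Choose a finite \'etale cover of the stack by irreducible affine threefolds $Y$, each with a generator $\xi$ of the foliation. For each $Y$, choose $b\neq0$ in $k[Y]$ such that $Y_b=\{b\neq0\}$ maps to $X$ by an \'etale morphism $\pi$, and such that $\xi$ and $\pi^*\der$ are nowhere zero and proportional on $Y_b$. For $x\in Y_b(k)$, the varieties $V(\xi,x)$ and $V(\der,\pi(x))$ have the same dimension. So (a) holds, by proposition \ref{variable}, if some $\xi$ has a curve of zeros of variable type.

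Otherwise proposition \ref{arcs} applies to every $Y$. Choose $X'$ inside the open set where the stack is isomorphic to $X$, and disjoint from the images of the hypersurfaces $\{b=0\}$. Let $P$ be a place of an invariant curve $C$ meeting $X'$. By the valuative criterion of properness, the expansion at $P$ extends, after a ramification, to an arc in the stack. This arc lifts to some chart $Y$, because $k[[s]]$ is strictly henselian. Its image is a branch of the closure of $\pi^{-1}(C)$, not contained in $\{b=0\}$. So it is a separatrix of $\xi$, and it is covered by one of finitely many families $\Psi$.

Stratify each $T$ by irreducible affine varieties on which $\Psi(b)$ is either zero, or has an invertible leading coefficient. On the strata of the second kind, $\Psi$ extends to $k[Y][1/b]$, which contains $A$. The restrictions to $A$ are Laurent families, and one of them carries $P$.
\qed

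\section{Counting the movable poles}

The goal of this section is the following estimate.

\begin{prop}\label{count}
Assume that $\der$ has no principal balance. Let $\mathcal P$ be a set of movable poles of invariant curves, carried by finitely many Laurent families bounded by $E$. For every integer $M\geq1$, there is a nonzero $g\in A$ such that every invariant curve $C\not\subset\{g=0\}$ has at most $(E/M)\deg C$ places in $\mathcal P$.
\end{prop}

We first improve the families.

\begin{lem}\label{normal}
Under these assumptions, $\mathcal P$ is carried by finitely many Laurent families $\Phi$ bounded by $E$, with the following properties.
\begin{itemize}
\item[(i)] The coefficients of the series $\Phi(u_j)$ generate a subfield $F_0$ of $k(T)$ of transcendence degree at most $1$ over $k$.
\item[(ii)] Each $\Phi(u_j)$ satisfies a nontrivial algebraic differential equation over $F_0(s)$.
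\end{itemize}
\end{lem}
\dem We treat one family $\Phi$, by induction on $\dim T$. Call $\tau\in T(k)$ {\em useful} if $\Phi_\tau$ parametrizes a place in $\mathcal P$. Replacing $T$ by the components of the closure of the useful points, we may assume that these are dense. Then some generator $u$ has a pole: $\Phi(u)=c\,s^{-e}+\cdots$ with $c\neq0$ and $e>0$. The locus $\{c=0\}$ is handled by induction. Over $\{c\neq0\}$, we adjoin an $e$-th root of $c$ and change the variable $s$, so that
$$
\Phi(u)=s^{-e}.
$$
This preserves the bound $E$, the places carried over $\{c\neq0\}$, and the density of the useful points.

Set $h=-s^{e+1}\Phi(\der u)/e$. Let $\tau$ be useful, with place $P$. The derivation $\eta(\zeta)\,d/d\zeta$ induced by $\der$ becomes $\big(\eta(\zeta(s))/\zeta'(s)\big)\,d/ds$ in the variable $s$. Applying it to $u$ shows that its coefficient is $h_\tau$. Since $n_P\leq0$, we get $\ord h_\tau\leq0$. By density of the useful points:
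\begin{equation}\label{ode}
\Phi(\der a)=h\,\frac{d}{ds}\Phi(a)\quad\text{for all } a\in A,\qquad \ord h\leq0 .
\end{equation}
So the field generated by $\Phi(A)$ and $s$ is stable under $d/ds$. Its transcendence degree over $k$ is finite, which gives (ii).

Let $F$ be an algebraic closure of $k(T)$. The series $t=\int_0^sds/h$ has order $r=1-\ord h\geq1$. Hence $F((s))=F((t^{1/r}))$, and $h\,d/ds=d/dt$. By (\ref{ode}), $\Phi$ becomes a balance $\beta$ in the variable $t$. It is not principal, so its coefficients generate a field $F_1$ of transcendence degree at most $1$. Now $s=\beta(u)^{-1/e}$ is a series in $t^{1/r}$ with coefficients algebraic over $F_1$. Returning to the variable $s$, we find that $F_0$ is algebraic over $F_1$. This proves (i).
\qed

The next lemma rests on a classical recurrence, due to Hurwitz \cite{Hu}.

\begin{lem}\label{hurwitz}
Let $F$ be a field of characteristic zero, with a discrete valuation $v$ that is trivial on $\QQ$. If $y=\sum y_ns^n\in F[[s]]$ satisfies a nontrivial algebraic differential equation over $F(s)$, there is a constant $c$ such that $v(y_n)\geq-c(n+1)$ for all $n$.
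\end{lem}
\dem Put $\theta=s\,d/ds$. Choose a nonzero polynomial $H$ with $H(s,y,\theta y,\dots,\theta^ry)=0$, of minimal total degree in the last $r+1$ variables. Its partial derivatives $H_l$ in these variables do not all vanish at $y$. Let $a$ be the least order of the series $H_l(y)$. Take $q>a$, and write $y=y^*+s^qz$, where $y^*$ is a polynomial of degree at most $q$ and $z\in sF[[s]]$. Taylor's formula gives
$$
0=H(y^*)+s^q\sum_lH_l(y^*)\,(\theta+q)^lz+s^{2q}Q_0(s,z,\dots,\theta^rz),
$$
with $Q_0$ a polynomial. The last two terms have order greater than $q+a$, hence so does $H(y^*)$. Dividing by $s^{q+a}$, we obtain
$$
L(\theta)z=s\,Q(s,z,\dots,\theta^rz),
$$
where $L\neq0$ and $Q$ are polynomials over $F$. Normalize $L$ so that the least valuation of its coefficients is $0$. The residue field has characteristic zero, so $v(L(n))=0$ for all $n\geq n_0$, for some $n_0$.

Choose $c\geq0$ such that the coefficients of $Q$ have valuation at least $-c$, and $v(z_n)\geq-cn$ for $n<n_0$. For $n\geq n_0$, $L(n)z_n$ is a sum of terms, each the product of an integer, a coefficient of $Q$, and some $z_{n_i}$ with $\sum n_i\leq n-1$. By induction $v(z_n)\geq-cn$ for all $n$, and the lemma follows.
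\qed

\noindent{\em Proof of proposition \ref{count}}: We use the families of lemma \ref{normal}. Fix one of them. We claim that, for fixed $M$, the condition
\begin{equation}\label{vanish}
\Phi(g)\in s^{MD}\,k[T][[s]]
\end{equation}
amounts to $O(D^2)$ linear equations over $k$ on $g\in A_D$. It concerns the coefficients of $s^n$ for $-ED\leq n<MD$, so the claim is clear if $F_0=k$.

Otherwise $F_0$ is the function field of a smooth projective curve $\Gamma$, dominated by $T$. The coefficients of the $\Phi(u_j)$ are regular on $T$. So they have no pole on the image of the domain of definition of the rational map from $T$ to $\Gamma$, and this image has finite complement. Apply lemma \ref{hurwitz} to the series $s^E\Phi(u_j)$ at each point of the complement. We get an effective divisor $\Theta$ on $\Gamma$ such that the coefficient of $s^n$ in $\Phi(u_j)$ has poles bounded by $(n+E+1)\Theta$. Multiplying these series, we see that for $g\in A_D$ and $n<MD$, the coefficient of $s^n$ in $\Phi(g)$ has poles bounded by $(M+E+1)D\,\Theta$. It therefore lies in a $k$-vector space of dimension $O(D)$. This proves the claim.

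Since $\dim A_D\geq\binom{D+3}{3}$, for large $D$ there is a nonzero $g\in A_D$ that satisfies (\ref{vanish}) for all the families at once. Let $C\not\subset\{g=0\}$ be an invariant curve. By (\ref{bounds}), $g$ vanishes to order at least $MD/E$ at each place of $C$ in $\mathcal P$. As $g$ has at most $D\deg C$ zeros on $C$, the result follows.
\qed

\section{Proof of theorems \ref{two} and \ref{main}}

\noindent{\em Proof of theorem \ref{two}}: The assumption on $K^{\der}$ implies $\der\neq0$. Suppose that the conclusion fails. Then case (b) of corollary \ref{dichotomy} holds. Let $E\geq1$ bound the corresponding families.

After shrinking $X'$, we may assume that $\der$ has no zero on $X'$, and that $V(\der,x)$ is an invariant curve for every $x\in X'(k)$. Since $k$ is countable, $X$ has only countably many closed subsets, so there is a generic sequence $(x_i)$ in $X'(k)$. Set $C_i=V(\der,x_i)$. By (\ref{bounds}) and lemma \ref{degree}:
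\begin{equation}\label{last}
\deg C_i\leq2E+E(1+\delta E)\,m(C_i).
\end{equation}

If $\der$ is complete, lemma \ref{complete} gives $\deg C_i\leq2E$. If $\der$ has no principal balance, apply proposition \ref{count} to the set of all movable poles of the $C_i$, with $M=2E^2(1+\delta E)$. For large $i$ we have $g(x_i)\neq0$, so $m(C_i)\leq(E/M)\deg C_i$. Then (\ref{last}) gives $\deg C_i\leq2E+\frac12\deg C_i$, that is, $\deg C_i\leq4E$.

In both cases the degrees are bounded, which contradicts lemma \ref{unbounded}.
\qed

\noindent{\em Proof of theorem \ref{main}}: By theorem \ref{darboux}, the union $W$ of the irreducible invariant surfaces is a proper closed subset of $X$. By theorem \ref{two}, the points $x\in X(k)\setminus W$ with $\dim V(\der,x)\geq2$ are Zariski dense. For such a point, $V(\der,x)$ is irreducible, invariant, and not contained in $W$. So it is equal to $X$.
\qed

\section{Two examples}

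The first example shows why the $p$-adic argument is needed. On $\mathbb A^3$ with coordinates $(x,y,w)$, consider the complete vector field
$$
\der=x\frac{\der}{\der x}+wy\frac{\der}{\der y},
$$
for which $K^{\der}=k(w)$. The invariant curves $\{w=n,\ y=x^n\}$, for $n\geq1$, have a Zariski dense union. They have no movable pole, and yet their degrees are unbounded, because their pole orders are. So case (b) of corollary \ref{dichotomy} fails. Here the axis $\{x=y=0\}$ is a curve of zeros of variable type, with ratio $w$. A point with $xy\neq0$ has a minimal invariant variety of dimension $2$ exactly when $w\notin\QQ$, in agreement with theorem \ref{two}.

The second example shows how to check the hypothesis on balances. For $a,b,c\in k$, consider the system
$$
\dot x=x^2+y+a,\qquad \dot y=y^2+z+b,\qquad \dot z=z^2+x+c .
$$
Take a balance, and suppose for instance that $x$ has the lowest order among the three series. This order is negative. Comparing leading terms in the first equation gives $x=-1/t+\cdots$. Then $\dot z-z^2=x+c$ has order $-1$. This is impossible if $\ord z\geq0$, since $\dot z-z^2$ would have order greater than $-1$. It is also impossible if $-1<\ord z<0$, since it would have order less than $-1$. So $\ord z=-1$ and $z=-1/t+\cdots$. In the same way $y=-1/t+\cdots$.

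Now suppose that two balances are distinct, and let $\rho>-1$ be the lowest order in their difference. Subtracting the equations and comparing the terms in $t^{\rho-1}$ gives $\rho=-2$, a contradiction. So there is at most one balance over any extension of $k$. Its coefficients are fixed by all the $k$-automorphisms of an algebraically closed field containing them, hence they lie in $k$. In particular it is not principal.

By theorem \ref{main}, for all algebraic values of $a,b,c$, either this system has a rational first integral, or it has a solution with algebraic initial values whose three components are algebraically independent over $\CC$.

\end{document}
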